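\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Analyticity of the free energy throughout strong disorder\\ for directed polymers on hierarchical graphs}
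\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a directed polymer in a random environment (DPRE) on the diamond hierarchical graphs, with any branching number $b\geq 2$ and segmenting number $s\geq 2$, and with disorder on either the vertices or the edges. For Gaussian disorder, and for a class of log-concave disorders with analytic densities, we prove that the quenched free energy is real analytic in the inverse temperature on the entire strong disorder phase. The localization transition is therefore the only phase transition of the model. Analyticity holds even though the Yang--Lee condition fails everywhere in this phase: we also prove that, almost surely, the complex zeros of the partition function accumulate at each of its points.
\end{abstract}

\section{Introduction}

A \textit{directed polymer in a random environment} (DPRE) is obtained by placing i.i.d.\ random variables on the sites of a graph and weighting each directed path by $e^{\beta H}$, where $H$ is the sum of the variables that the path collects and $\beta\geq0$ is the inverse temperature. The standard example uses $N$-step nearest-neighbor walks on $\Z^d$; see~\cite{Comets}. If $W_N(\beta)$ is the partition function, normalized to have mean one, then the \textit{quenched free energy}
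$$F(\beta)\,:=\,\lim_{N\to\infty}\frac1N\,\E\big[\log W_N(\beta)\big]$$
vanishes up to a critical value $\beta_c$ and is strictly negative beyond it. We call $(\beta_c,\infty)$ the \textit{strong disorder phase}. On $\Z^d$, one has $\beta_c=0$ exactly when $d\leq2$.

A great deal is now known about the boundary of this phase. Weak-disorder scaling limits were constructed by Alberts, Khanin, and Quastel~\cite{AKQ} for $d=1$ and by Caravenna, Sun, and Zygouras~\cite{CSZ} for $d=2$. The decay of $F$ as $\beta\downarrow\beta_c$ is known up to constants for $d=2$, see Berger and Nakajima~\cite{BN}, and Junk and Lacoin~\cite{JL} have bounded it for $d\geq3$.

The interior of the phase is less well understood. A basic question is whether $\beta_c$ is the \textit{only} phase transition, in the classical sense that $F$ is analytic on $(\beta_c,\infty)$. Explicit formulas give a positive answer on trees~\cite{DS} and for the continuum polymer with $d=1$~\cite{ACQ}. Apart from solvable models and graphs of bounded width, we know of no published proof of this for any DPRE. Even differentiability of $F$ enters as a hypothesis in the localization theorems of Bates and Chatterjee~\cite{BC}. For the related disordered pinning models, Giacomin and Toninelli~\cite{GT} proved that the free energy is $C^\infty$ in the localized phase, and Giacomin and Zamparo~\cite{GZ} improved this to a Gevrey class.

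The usual route to analyticity, due to Yang and Lee~\cite{YL}, is to find a complex neighborhood of $\beta$ in which the partition function has no zeros. There is good reason to distrust this route at strong disorder. Fisher and Huse~\cite{FH} predicted that an arbitrarily small change of temperature completely rearranges a long polymer; see~\cite{GGH} for recent rigorous work. In spin glasses, such \textit{temperature chaos} has been associated with zeros that reach the real axis along the whole low-temperature phase~\cite{MMNOS,OT}. It is not clear from this picture whether one should expect $F$ to be analytic everywhere in the phase or nowhere.

In this article we answer the question on the \textit{diamond hierarchical graphs}, which depend on a branching number $b$ and a segmenting number $s$. Polymers on these graphs were introduced by Derrida and Griffiths~\cite{DG} and Cook and Derrida~\cite{CD}. Their paths can separate and meet again, as on $\Z^d$, and no formula is known for their free energy. Lacoin and Moreno~\cite{LM} showed that the cases $b<s$, $b=s$, and $b>s$ resemble $d=1$, $d=2$, and $d\geq3$. Weak-disorder limits were obtained in~\cite{ACK} for $b<s$ and in~\cite{Clark} for $b=s$ with edge disorder. Clark and Lochridge~\cite{CL} treated $b=s$ with vertex disorder, and they formally derived an essential singularity of $F$ at $\beta=0$.

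Our main result, Theorem~\ref{ThmMain}, states that $F$ has no singularity in $(\beta_c,\infty)$, for all $b$ and $s$. Theorem~\ref{ThmZeros} states that the zeros of the partition function nevertheless accumulate at every point of this interval. To prove the first result, we continue to complex $\beta$ the \textit{probability density} of the log partition function, rather than the partition function itself. We show that renormalization carries this density to the zero-temperature fixed point predicted in~\cite{DG}, in a Banach space of analytic functions, and that small complex perturbations of the orbit never escape. The use of such spaces to study renormalization fixed points goes back to work such as~\cite{Lanford}. Our stability proof is not computational. It rests on total positivity and on the classical device of passing to the exterior square of an operator~\cite{Karlin}.

Section~\ref{SecSetup} defines the model and states the results. Section~\ref{SecOutline} deduces Theorem~\ref{ThmMain} from three lemmas, which are proved in Section~\ref{SecLemmas}. Section~\ref{SecZeros} treats the zeros.

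\section{The model and the main results}\label{SecSetup}

\subsection{The diamond graphs}

Fix $b,s\in\{2,3,\ldots\}$. The graph $D_0$ is a single edge joining two roots. The graph $D_1$ joins the roots by $b$ parallel branches of $s$ edges each, and $D_{n+1}$ is obtained by replacing every edge of $D_1$ with a copy of $D_n$. Write $E_n$ for the edges of $D_n$, $V_n$ for its non-root vertices, and $\Gamma_n$ for its directed paths from the first root to the second. Then $|E_n|=(bs)^n$, every path has $s^n$ edges, and $|\Gamma_n|\leq b^{s^n}$.

For $m\leq n$, the graph $D_n$ is also obtained by replacing each edge of $D_{n-m}$ with a copy of $D_m$. We call these copies \textit{$m$-blocks}. Permuting branches within blocks gives a group of automorphisms of $D_n$ that acts transitively on $\Gamma_n$.

\subsection{The partition function and the free energy}

A \textit{site} is an element of $V_n$ in the \textit{vertex model} and an element of $E_n$ in the \textit{edge model}. Each path visits $\ell_n$ sites, where $\ell_n=s^n-1$ and $\ell_n=s^n$, respectively. We attach to the sites i.i.d.\ variables $\omega_v$ with density $\rho$, and we assume the following throughout.
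\begin{enumerate}[({A}1)]
\item The density $\rho$ is log-concave, has mean zero and variance one, and $\lambda(\beta):=\log\E[e^{\beta\omega_v}]$ is finite for all $\beta\in\R$.
\item For some $\delta>0$, the density extends holomorphically to $\{|\im z|<\delta(1+|\re z|)\}$ and satisfies $|\rho(z)|\leq\delta^{-1}e^{-\delta|z|}$ there.
\end{enumerate}
The standard Gaussian qualifies, as does any standardized density proportional to $e^{-q}$ with $q$ a convex polynomial of positive even degree.

For $z\in\C$ and $\beta\geq0$, define
$$H_n(p):=\sum_{v\in p}\omega_v\,,\qquad Z_n(z):=\frac1{|\Gamma_n|}\sum_{p\in\Gamma_n}e^{zH_n(p)}\,,\qquad X_n(\beta):=\log Z_n(\beta)\,,$$
and $W_n(\beta):=e^{-\ell_n\lambda(\beta)}Z_n(\beta)$. The construction of the graphs gives the recursion
\begin{equation}\label{Recursion}
X_{n+1}\,\stackrel d=\,\log\bigg(\frac1b\sum_{1\leq i\leq b}e^{S_i}\bigg)\,,\qquad S_i\,:=\,\sum_{1\leq j\leq s}X_n^{(i,j)}+\beta\sum_{1\leq l<s}\omega_{i,l}\,,
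\end{equation}
where all the summands are independent and the last sum is omitted in the edge model. By Jensen's inequality, $s^{-n}\E[X_n]$ is nonnegative, nondecreasing in $n$, and at most $\lambda(\beta)$. Hence we can define
$$P(\beta)\,:=\,\lim_{n\to\infty}s^{-n}\E\big[X_n(\beta)\big]\,,\qquad F(\beta)\,:=\,\lim_{n\to\infty}s^{-n}\E\big[\log W_n(\beta)\big]\,=\,P(\beta)-\lambda(\beta)\,.$$

\subsection{Previous results on the phase diagram}

The function $P$ is convex, so $F$ is continuous on $[0,\infty)$. It is also nonincreasing, by the argument of Comets and Yoshida~\cite{CY}. Indeed,
$$\frac{d}{d\beta}\E[\log W_n]\,=\,\frac1{|\Gamma_n|}\sum_{p\in\Gamma_n}\E\bigg[e^{\beta H_n(p)-\ell_n\lambda(\beta)}\,\frac{H_n(p)-\ell_n\lambda'(\beta)}{W_n}\bigg]\,,$$
and each term is nonpositive by Harris's inequality under the tilted product measure. Thus there is a $\beta_c$ such that $F=0$ on $[0,\beta_c]$ and $F<0$ on $(\beta_c,\infty)$. It is finite because $P$ grows at most linearly, whereas $\lambda$ is superlinear for unbounded disorder. For the vertex model, Lacoin and Moreno~\cite{LM} proved that $\beta_c=0$ if and only if $b\leq s$, that $F(\beta)<0$ is equivalent to $W_n(\beta)\to0$, and that $P$ is strictly convex.

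\subsection{Main results}

The exponent $\chi\in(0,\frac12)$ in the theorems below depends only on $b$ and $s$. It is defined in Proposition~\ref{PropFixed}.

\begin{theorem}\label{ThmMain}
Fix $b,s\geq2$ and assume (A1)--(A2). In both the vertex and the edge model, $F$ is real analytic on $(\beta_c,\infty)$. More precisely, each $\beta>\beta_c$ is the center of a disc $U\subset\C$ to which $P$, and $\E[X_n(\cdot)]$ for all large $n$, extend holomorphically, and the extensions satisfy
\begin{equation}\label{Rate}
\sup_{U}\big|\E[X_n(\cdot)]-s^nP\big|\,=\,O(s^{\chi n})\,.
\end{equation}
\end{theorem}

Consequently, if $\beta_c>0$ then $\beta_c$ is the unique point of $(0,\infty)$ at which $F$ is not analytic. In the vertex model with $b\leq s$, which includes the setting of~\cite{CL}, the free energy is analytic on all of $(0,\infty)$. By Cauchy's estimates, (\ref{Rate}) can be differentiated any number of times. In particular, the mean energy density and the mean specific heat converge at every $\beta>\beta_c$.

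\begin{theorem}\label{ThmZeros}
Under the same assumptions, let $\beta>\beta_c$ and $0<\zeta<\frac12-\chi$. Almost surely, for all large $n$, the function $Z_n$ has a zero within distance $s^{-\zeta n}$ of $\beta$. Hence, almost surely, every point of $[\beta_c,\infty)$ is a limit of zeros of $Z_n$.
\end{theorem}

This holds under any coupling of the environments for different $n$. The number $\frac12-\chi$ is the chaos exponent of~\cite{FH}. We do not claim that it gives the distance to the nearest zero.

Both proofs pass through the zero-temperature version of~(\ref{Recursion}). For a probability density $f$, let $Rf$ be the density of
$$\max_{1\leq i\leq b}\ \sum_{1\leq j\leq s}x_{i,j}\,,$$
where the $x_{i,j}$ are independent with density $f$. To \textit{standardize} a density is to apply the increasing affine change of variable that gives it mean zero and variance one. Derrida and Griffiths~\cite{DG} predicted that $R$ has an attracting fixed shape. (For a related equation with multiplicative noise, see~\cite{KKT}.) We need this picture in a strong norm, and we prove it along the way in the following form.

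\begin{proposition}\label{PropFixed}
There are a standardized log-concave density $f_*$ and a number $\alpha\in(1,\sqrt s)$, depending only on $b$ and $s$, such that $Rf_*$ has standard deviation $\alpha$ and standardization $f_*$. Put $\chi:=\log\alpha/\log s$. For $\beta>\beta_c$, the standardized density of $X_n(\beta)$ converges to $f_*$ in $L^1$. Moreover, $\alpha^{-2n}\Var X_n(\beta)$ is locally bounded on $(\beta_c,\infty)$, uniformly in $n$, and converges there to a positive real analytic function.
\end{proposition}

\begin{remark}
Assumption (A1) supplies compactness, and (A2) is needed to begin the complex continuation. We do not treat discrete disorder, and our method does not apply to $\Z^d$.
\end{remark}

\section{The renormalization map, three lemmas, and a proof of Theorem~\ref{ThmMain}}\label{SecOutline}

In the sequel, $C$ and $c$ denote positive constants that may change from line to line. We write $\cL$ for the set of standardized log-concave densities on $\R$, and $\sigma(f)$ for the standard deviation of a density $f$. When $\beta$ is fixed, $\sigma_n$ and $f_n$ denote the standard deviation and the standardized density of $X_n(\beta)$.

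Every density in $\cL$ satisfies a Poincar\'e inequality with constant $12$~\cite{Bobkov}, and this inequality tensorizes. It follows that
\begin{equation}\label{Poincare}
\sigma_n^2\,\leq\,12\beta^2s^n\qquad\text{and}\qquad\sigma(R^nf)^2\,\leq\,12s^n\quad\text{for }f\in\cL\,.
\end{equation}

\subsection{Spaces of analytic densities}\label{SecSpaces}

For $\theta>0$, put $\|f\|_\theta:=\int_\R|f(x)|e^{\theta|x|}dx$, and let $L_\theta$ be the corresponding space. We use the same norm for complex measures.

\begin{definition}
Let $\cB_{a,\theta}$ be the Banach space of holomorphic functions on the strip $\{|\im z|<a\}$ for which $\|f\|_{a,\theta}:=\sup_{|y|<a}\|f(\cdot+iy)\|_\theta$ is finite. For $m\in\C$ and $\sigma>0$, write $f^{m,\sigma}(x):=\sigma f(\sigma x+m)$.
\end{definition}

We use the following standard consequences of Cauchy's formula.
\begin{enumerate}[(i)]
\item For $f\in\cB_{a,\theta}$, the map $z\mapsto f(\cdot+z)$ is holomorphic from the strip to $L_\theta$, and the contour in $\int x^jf(x)dx$ may be shifted within the strip. Conversely, if the real translates of a complex measure extend holomorphically to the strip, with bounded norm on the imaginary segment, then the measure has a density in $\cB_{a,\theta}$.
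\item If $a'<a$, differentiation is bounded from $\cB_{a,\theta}$ to $\cB_{a',\theta}$, and $|f(z)|\leq C\|f\|_{a,\theta}e^{-\theta|\re z|}$ for $|\im z|\leq a'$. If also $\theta'<\theta$, the inclusion $\cB_{a,\theta}\subset\cB_{a',\theta'}$ is compact.
\item There is an absolute constant $C_*$ such that $\|f\|_{2a,\theta}\leq C_*\|f\|_\theta^{1/2}\|f\|_{4a,\theta}^{1/2}$ whenever $a\leq\frac14$ and $\theta\leq1$. This is the three lines theorem applied to $z\mapsto e^{-z^2}f(\cdot+z)$.
\item If $\sigma a'+|\im m|\leq a$ and $\theta'\leq\sigma\theta$, then $\|f^{m,\sigma}\|_{a',\theta'}\leq e^{\theta|m|}\|f\|_{a,\theta}$. Where both conditions are strict, the map $(f,m,\sigma)\mapsto f^{m,\sigma}\in\cB_{a',\theta'}$ is continuously differentiable, and it is holomorphic in $(f,m)$.
\end{enumerate}

\subsection{The map $\Phi$}

It is convenient to take $k$ steps of~(\ref{Recursion}) at once. For $x\in\R^{E_k}$, $\xi\in\R^{V_k}$, and $T>0$, define
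$$\Psi_T(x,\xi):=T\log\Bigg(\frac1{|\Gamma_k|}\sum_{p\in\Gamma_k}\exp\bigg\{\frac1T\sum_{e\in p}x_e+\sum_{v\in p}\xi_v\bigg\}\Bigg)\,,\qquad\Psi_0(x):=\max_{p\in\Gamma_k}\sum_{e\in p}x_e\,.$$
The variables $\xi_v$ are omitted in the edge model. Decomposing $D_{n+k}$ into $n$-blocks shows that $TX_{n+k}$ has the law of $\Psi_T$ evaluated at independent copies $x_e$ of $TX_n$ and $\xi_v$ of $\beta\omega$. Note that
\begin{equation}\label{PsiBounds}
|\Psi_0|\,\leq\,\sum_e|x_e|\,,\qquad|\Psi_T-\Psi_0|\,\leq\,T\Big(\log|\Gamma_k|+\sum_v|\xi_v|\Big)\,,
\end{equation}
and that adding $t$ to every $x_e$ adds $s^kt$ to $\Psi_T$.

\begin{definition}
For complex measures $f$ and $w$ with $\int w=1$, let $\Phi_{T,w}(f)$ be the image of $f^{\otimes E_k}\otimes w^{\otimes V_k}$ under $\Psi_T$. For $T=0$ this does not depend on $w$, and we write $\Phi_0(f)$.
\end{definition}

Thus $\Phi_0=R^k$ on probability densities. The map $\Phi_{T,w}$ is a homogeneous polynomial in $f$ of degree $d:=(bs)^k$. The next proposition shows that it widens the strip of analyticity by the factor $s^k$.

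\begin{proposition}\label{PropPhi}
Let $\theta\leq1$, $\|w\|_{\theta_1}\leq K$, and $0<T\leq\theta_1/2$. Then $\Phi_{T,w}(f)$ is a continuous polynomial in $(f,w)\in\cB_{a,\theta}\times L_{\theta_1}$ with values in $\cB_{s^ka,\theta}$, and
\begin{align}
\|\Phi_{T,w}(f)\|_{s^ka,\theta}\,&\leq\,|\Gamma_k|^T\,\|w\|_T^{|V_k|}\,\|f\|_{a,\theta}^d\,,\label{PhiBound}\\
\|\Phi_{T,w}(f)-\Phi_0(f)\|_{3s^ka/4,\theta}\,&\leq\,C\,T\,\|f\|_{a,\theta}^d\,,\label{PhiDiff}
\end{align}
where $C$ depends only on $b,s,k,a,\theta_1,K$. The map $\Phi_0$ satisfies~(\ref{PhiBound}) with prefactor one.
\end{proposition}

\begin{proof}
By~(\ref{PsiBounds}), the analog of~(\ref{PhiBound}) holds with $\|\cdot\|_\theta$ on both sides, and also for the associated multilinear map. For real $z$,
$$\Phi_{T,w}\big(f(\cdot+z)\big)\,=\,\Phi_{T,w}(f)(\cdot+s^kz)\,.$$
The left side is holomorphic for $|\im z|<a$, so (i) gives~(\ref{PhiBound}).

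Let $\Delta_f(y)$ be the mass that $\Phi_{T,w}(f)-\Phi_0(f)$ assigns to $(-\infty,y]$. With $\Pi:=f^{\otimes E_k}\otimes w^{\otimes V_k}$, we have
$$\|\Delta_f\|_\theta\,\leq\,\int|\Psi_T-\Psi_0|\,e^{\theta(|\Psi_0|+|\Psi_T-\Psi_0|)}\,d|\Pi|\,\leq\,CT\|f\|_\theta^d\,.$$
The polynomial $f\mapsto\Delta_f$ has the same covariance under translations, so $\|\Delta_f\|_{s^ka,\theta}\leq CT\|f\|_{a,\theta}^d$. Differentiating with (ii) gives~(\ref{PhiDiff}).
\end{proof}

The same argument provides the initial condition. Fix $\beta>0$ and put $\rho_z(x):=z^{-1}\rho(x/z)$. By (A2), there are $a_1,\theta_1>0$ such that $z\mapsto\rho_z$ is a bounded holomorphic map from a disc about $\beta$ to $\cB_{a_1,\theta_1}$, and $\int\rho_z=1$. As a function of the site variables $\beta\omega_v$, the quantity $X_n$ is bounded in modulus by $\sum_v|\beta\omega_v|$, and it increases by $\ell_nt$ when each variable increases by $t$. Therefore, for $n\geq1$, the density of $X_n$ extends to a holomorphic map on this disc:
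\begin{equation}\label{Initial}
z\,\longmapsto\,p_{n,z}\in\cB_{\ell_na_1,\theta_1}\,,\qquad\textstyle\int p_{n,z}=1\,.
\end{equation}

\subsection{Three lemmas}

Let $\cS f$ denote the standardization of $\Phi_0(f)$. This makes sense for any real $f$ of integral one such that $\Phi_0(f)$ has positive variance. The first lemma concerns zero temperature.

\begin{lemma}\label{LemFixed}
There are $k\in\N$, $a,\theta\in(0,1]$, $\alpha>1$, and $f_*\in\cL$, depending only on $b$ and $s$, such that the following hold with $\cB:=\cB_{a,\theta}$.
\begin{enumerate}[(I)]
\item We have $f_*\in\cB_{4a,2\theta}$ and $4\leq\alpha^k\leq s^k/8$. The density $Rf_*$ has standard deviation $\alpha$ and standardization $f_*$.
\item On the affine space of functions in $\cB$ that are real on $\R$ and have integral one, $\cS$ is continuously differentiable near $f_*$. Some power of its derivative $D\cS(f_*)$ has norm at most $\frac14$.
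\item If $f\in\cL$ lies in some space $\cB_{a',\theta'}$, then $\cS^jf\to f_*$ in $\cB$.
\end{enumerate}
\end{lemma}

From here on, $\|\cdot\|$ denotes the norm of $\cB$. The second lemma says that the whole strong disorder phase is attracted to $f_*$.

\begin{lemma}\label{LemEntry}
If $F(\beta)<0$, then $\sigma_{n+1}/\sigma_n\to\alpha$ and $\|f_n-f_*\|\to0$.
\end{lemma}

A complex density cannot be standardized, because a complex dilation does not preserve a strip. Small complex translations are harmless, however. We therefore recenter exactly and dilate by the fixed real number $\alpha^k$. On the complex affine space $\mathcal A:=\{f\in\cB:\int f=1,\ \int xf=0\}$, define
$$m_{T,w}(f)\,:=\,\int x\,\Phi_{T,w}(f)(x)\,dx\,,\qquad\cR_{T,w}(f)\,:=\,\Phi_{T,w}(f)^{m_{T,w}(f),\,\alpha^k}\,,$$
and write $\cR_0$ when $T=0$. The number $m_0(f_*)$ is real, $\cR_0f_*=f_*$, and $\alpha^k\leq s^k/8$. Hence, given $\theta_1$ and $K$, Proposition~\ref{PropPhi} and (iv) provide a ball $\mathcal N_0\subset\mathcal A$ about $f_*$ and a $T_*>0$ with the following property. For $f\in\mathcal N_0$, $T\leq T_*$, and $\|w\|_{\theta_1}<K$, the function $\cR_{T,w}(f)\in\mathcal A$ is well defined and holomorphic in $(f,w)$, and
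\begin{equation}\label{RDiff}
|m_{T,w}(f)|\,\leq\,C\,,\qquad\|\cR_{T,w}(f)-\cR_0(f)\|\,\leq\,CT\,.
\end{equation}
The price of fixing the dilation is that $\cR_0$ has a neutral direction at $f_*$. The third lemma shows that orbits do not drift away along it.

\begin{lemma}\label{LemTrap}
For every sufficiently small ball $\mathcal N\subset\mathcal A$ about $f_*$, there is an $\epsilon>0$ with the following property. Any finite or infinite sequence $g_0,g_1,\ldots$ in $\mathcal A$ satisfying
$$\|g_0-f_*\|\,\leq\,\epsilon\qquad\text{and}\qquad\sum_j\|g_{j+1}-\cR_0g_j\|\,\leq\,\epsilon$$
stays in $\mathcal N$, and it converges if it is infinite.
\end{lemma}

\subsection{Proofs of Theorem~\ref{ThmMain} and Proposition~\ref{PropFixed}}

\begin{proof}
Fix $\beta>\beta_c$, and take $a_1,\theta_1$ as in~(\ref{Initial}) and $K>\|\rho_\beta\|_{\theta_1}$. Choose $\mathcal N\subset\mathcal N_0$ so small that $|\int x^2g-1|\leq\frac12$ on $\mathcal N$, and let $\epsilon$ be given by Lemma~\ref{LemTrap}. For an integer $n$, put
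$$T_j\,:=\,\sigma_n^{-1}\alpha^{-jk}\,,\qquad j\geq0\,.$$
These numbers are real and are computed at the fixed value $\beta$. By Lemma~\ref{LemEntry} and~(\ref{Poincare}), all large $n$ satisfy
$$\|f_n-f_*\|\leq\frac\epsilon2\,,\qquad T_0\leq T_*\,,\qquad C\sum_jT_j\leq\epsilon\,,\qquad\sigma_na<\ell_na_1\,,\qquad\theta<\sigma_n\theta_1\,,$$
where $C$ is the constant in~(\ref{RDiff}). Fix such an $n$ and define
$$\mathcal E_0(z)\,:=\,\int x\,p_{n,z}(x)\,dx\,,\qquad g_0(z)\,:=\,(p_{n,z})^{\mathcal E_0(z),\,\sigma_n}\,.$$
By~(\ref{Initial}) and (iv), $g_0$ is a holomorphic map into $\mathcal A$ near $z=\beta$, and $g_0(\beta)=f_n$. Choose a disc $U$ about $\beta$ on which $\mathcal E_0$ is bounded, $\|g_0(z)-f_*\|\leq\epsilon$, and $\|\rho_z\|_{\theta_1}<K$. For $z\in U$, set recursively
\begin{equation}\label{Orbit}
g_{j+1}(z):=\cR_{T_j,\rho_z}\big(g_j(z)\big)\,,\qquad\mathcal E_{j+1}(z):=s^k\mathcal E_j(z)+T_j^{-1}m_{T_j,\rho_z}\big(g_j(z)\big)\,.
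\end{equation}
By~(\ref{RDiff}), Lemma~\ref{LemTrap}, and induction, $g_j(z)\in\mathcal N$ for all $j$. Thus all the functions in~(\ref{Orbit}) are holomorphic on the \textit{same} disc $U$. For real $z$, induction also shows that $\mathcal E_j(z)=\E[X_{n+jk}(z)]$ and that $g_j(z)$ is the density of $T_j\big(X_{n+jk}(z)-\mathcal E_j(z)\big)$.

By~(\ref{RDiff}) and~(\ref{Orbit}), uniformly on $U$,
$$\big|s^{-n-(j+1)k}\mathcal E_{j+1}-s^{-n-jk}\mathcal E_j\big|\,\leq\,C(\alpha/s)^{jk}\,.$$
Since $\alpha<s$, the functions $s^{-n-jk}\mathcal E_j$ converge uniformly on $U$, with error $O((\alpha/s)^{jk})$, to a holomorphic extension of $P$. Applying this to $k$ consecutive values of $n$ and intersecting the discs proves~(\ref{Rate}). As $\lambda$ is real analytic, so is $F=P-\lambda$.

Next, for real $z\in U$ we have $\Var X_{n+jk}(z)=T_j^{-2}\int x^2g_j(z)$. The integrals are holomorphic in $z$, lie within $\frac12$ of $1$, and converge by Lemma~\ref{LemTrap}. By Vitali's theorem their limit is holomorphic. Hence $\alpha^{-2n}\Var X_n$ is locally bounded and converges to a positive analytic function along each residue class modulo $k$. The limits agree because $\sigma_{n+1}/\sigma_n\to\alpha$ at every point of $(\beta_c,\infty)$.

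It remains to check that $\alpha<\sqrt s$. Let $\mathfrak g$ be the standard Gaussian density. By Lemma~\ref{LemFixed}(III), we can apply Lemma~\ref{LemTrap} to the $\cR_0$-orbit of $\cS^j\mathfrak g$ for a large $j$. This gives $\sigma(R^n\mathfrak g)^2\geq c\alpha^{2n}$ for multiples $n$ of $k$. On the other hand, Talagrand's inequality for independent standard Gaussians (see~\cite{CEL}) states that
$$\Var Y\,\leq\,C\sum_e\frac{\|\partial_eY\|_{L^2}^2}{1+\log\big(\|\partial_eY\|_{L^2}/\|\partial_eY\|_{L^1}\big)}\,.$$
Take $Y=\max_{p\in\Gamma_n}\sum_{e\in p}x_e$. Then $\partial_eY$ is the indicator that the maximizing path uses $e$, an event of probability $b^{-n}$ by symmetry. Thus $\sigma(R^n\mathfrak g)^2\leq Cs^n/n$, and so $\alpha<\sqrt s$.
\end{proof}

\section{Proofs of the three lemmas}\label{SecLemmas}

The first two subsections prepare for Lemmas~\ref{LemFixed} and~\ref{LemEntry}, and they fix $k$, $\theta$, and $a$, in that order.

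\subsection{Log-concavity and the growth of fluctuations}\label{SecGrowth}

We recall some facts about $\cL$; see~\cite{LV}. The set is weakly compact, and there are $C_0,c_0>0$ such that every $f\in\cL$ satisfies $f(0)\geq\frac18$ and $f(x)\leq C_0e^{-c_0|x|}$. By Pr\'ekopa's theorem~\cite{Prekopa}, marginals of log-concave functions are log-concave. In particular, convolutions and distribution functions of log-concave densities are log-concave. If $G_f$ denotes the distribution function of $f^{*s}$, then $Rf=bG_f^{b-1}f^{*s}$, so $R$ preserves log-concavity.

We will use the following observation.
\begin{itemize}
\item[(O)] Suppose that probability densities $h_n$ have log-concave distribution functions, are bounded in $L_{c_0/2}$, and converge weakly to $f\in\cL$. Then $h_n\to f$ in $L_\theta$ for every $\theta<c_0/2$.
\end{itemize}
Indeed, the logarithms of the distribution functions are concave and converge wherever the limit is finite. Their derivatives therefore converge almost everywhere on that set, which gives $h_n\to f$ almost everywhere on $\{f>0\}$. Scheff\'e's lemma and the moment bound finish the argument. In particular, $\cL$ is compact in $L_\theta$. Each function $f\mapsto\sigma(R^if)$ is continuous and positive on $\cL$.

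At positive temperature we have two substitutes for log-concavity of the density. First, $X_n$ is a convex function of the environment, so its distribution function is log-concave. Second, let $\mathbf g$ be an independent standard Gumbel variable. Then $\mathbb P(X_n+\mathbf g\leq y)=\E[\exp(-Z_ne^{-y})]$. Differentiating and using transitivity on $\Gamma_n$, we find that $X_n+\mathbf g$ has density
$$y\,\longmapsto\,\E\Big[\exp\big\{\beta H_n(p_0)-y-Z_n(\beta)e^{-y}\big\}\Big]$$
for any fixed path $p_0$. The exponent is jointly concave in $(\omega,y)$, so \textit{$X_n+\mathbf g$ has a log-concave density}.

\begin{lemma}\label{LemUnbounded}
If $F(\beta)<0$, then $\sup_n\sigma_n=\infty$. Also, $\sup_n\sigma(R^nf)=\infty$ for every $f\in\cL$.
\end{lemma}

\begin{proof}
\textit{(A) Improving an exponential moment.} Let $\widehat Y_n$ have log-concave densities, bounded means $x_n$, and variances bounded away from $0$ and $\infty$. We claim that if $\sup_n\E[e^{t\widehat Y_n}]\leq K<\infty$ for some $t\geq0$, then these moments are also bounded for some $t'>t$.

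Let $\varphi_n$ be the density of $\widehat Y_n$ multiplied by $e^{tx}$. It is log-concave, with $c\leq\varphi_n(x_n)\leq C$ and $\int\varphi_n\leq K$. For $L:=4K/c$, this forces $\varphi_n(x_n+L)\leq\varphi_n(x_n)/2$. Hence $\varphi_n(x)\leq C2^{-(x-x_n)/L}$ for $x\geq x_n+L$, and the claim follows.

\step{(B) Positive temperature.} Suppose that $(\sigma_n)$ is bounded. Then~(\ref{Recursion}) gives $0\leq\E[X_{n+1}]-s\E[X_n]\leq C$, so the variables $Y_n:=X_n-\ell_nP(\beta)$ have bounded means. Put $\Lambda_n(t):=\log\E[e^{tY_n}]$. Keeping only one branch in~(\ref{Recursion}), and applying Jensen's inequality to the vertex variables, we get
$$\Lambda_{n+1}(t)\,\geq\,s\Lambda_n(t)-C_1\quad\text{for }t\in[0,1]\,,\qquad C_1:=\log b+(s-1)P(\beta)\,.$$
Let $I$ be the set of $t\in[0,1]$ for which $\sup_n\Lambda_n(t)<\infty$. It is an interval containing $0$. If $t\in I$, the last inequality forces $\Lambda_n(t)\leq C_1/(s-1)$ for all $n$, so $I$ is closed. Since $\E[e^{t\mathbf g}]$ is finite for $t<1$, part (A) applied to $Y_n+\mathbf g$ shows that no $t<1$ is the right endpoint of $I$. Thus $\Lambda_n(1)=-\ell_nF(\beta)$ is bounded above, and so $F(\beta)=0$.

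\step{(C) Zero temperature.} Let $X_n'$ have density $R^nf$, and suppose that the variances are bounded. As before, $P_0:=\lim s^{-n}\E[X_n']$ is finite and $Y_n:=X_n'-s^nP_0$ has bounded mean. Now $\Lambda_{n+1}(t)\geq s\Lambda_n(t)$ for all $t\geq0$. The set of $t\geq0$ with $\sup_n\Lambda_n(t)<\infty$ is therefore the interval on which every $\Lambda_n$ is nonpositive, and it is closed by Fatou's lemma. Part (A), applied to $Y_n$ plus an independent Gaussian, shows that it is all of $[0,\infty)$. Hence $x_*:=\operatorname{ess\,sup}X_0'\leq P_0$.

However, bounding the maximum over paths by a sum gives
$$P_0\,\leq\,x_*+t^{-1}\Big(\log b+\log\E\big[e^{t(X_0'-x_*)}\big]\Big)\,.$$
The expectation tends to zero as $t\uparrow\infty$ because $X_0'$ has no atom. So $P_0<x_*$, a contradiction.
\end{proof}

\step{The choice of $k$.} By Lemma~\ref{LemUnbounded} and compactness, there is an $n_1$ such that every $f\in\cL$ has $\sigma(R^nf)>2$ for some $n\leq n_1$. Iterating gives $\sigma(R^nf)\geq c2^{n/n_1}$, uniformly on $\cL$. Together with~(\ref{Poincare}), this lets us fix $k$ so that
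\begin{equation}\label{Choicek}
4\,\leq\,\sigma(R^kf)\,\leq\,s^k/8\qquad\text{for all }f\in\cL\,.
\end{equation}

\step{The choice of $\theta$.} For $f\in\cL$ and $0\leq i<k$, the densities $(R^if)^{*(s-1)}$ are log-concave, with bounded means and with variances bounded away from $0$ and $\infty$. Hence there is a $c_1>0$ such that
\begin{equation}\label{Tails}
(R^if)^{*(s-1)}(x)\,\leq\,Ce^{-2c_1|x|}\,.
\end{equation}
We fix $\theta:=\min(1,c_0/4,c_1)$.

\subsection{Widening the strip}

Because $\Phi_{T,w}$ has degree $d$, the bound~(\ref{PhiBound}) cannot simply be iterated. The next lemma gives up part of the gain in width in exchange for a bound that reproduces itself. Put $M:=3+\max_{f\in\cL}\|f\|_\theta$.

\begin{lemma}\label{LemWiden}
There are $\epsilon_0>0$ and $a\in(0,\frac14]$, depending only on $b$ and $s$, for which the following holds. Let $a'\leq a$, and let $f$ be a probability density with $\|f\|_{a',\theta}\leq M$. Let $g$ be either $\Phi_0(f)$ or $\Phi_{T,w}(f)$, where $w$ is a probability density and $|\Gamma_k|^T\|w\|_T^{|V_k|}\leq2$. Suppose that $g$ has mean in $[-d-1,d+1]$ and standard deviation in $[3,s^k/5]$, and that its standardization $\widehat g$ is within $\epsilon_0$ of $\cL$ in $L_\theta$. Then
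$$\|\widehat g\|_{5a',3\theta}\,\leq\,M':=2e^{d+1}M^d\qquad\text{and}\qquad\|\widehat g\|_{2a',\theta}\,\leq\,M\,.$$
\end{lemma}

\begin{proof}
The first bound follows from~(\ref{PhiBound}) and (iv). Choose $\epsilon_0\leq\frac12$ with $2C_*^2\epsilon_0(M'+M)\leq1$. Cover $\cL$ by finitely many $L_\theta$-balls of radius $\epsilon_0$ whose centers $h$ are Gaussian mollifications of elements of $\cL$. Then choose $a$ so small that $\|h\|_{4a,\theta}\leq M-1$ for every center. Some center satisfies $\|\widehat g-h\|_\theta\leq2\epsilon_0$, and (iii) gives
$$\|\widehat g-h\|_{2a',\theta}\,\leq\,C_*(2\epsilon_0)^{1/2}(M'+M)^{1/2}\,\leq\,1\,.\qedhere$$
\end{proof}

This fixes $a$. To start an iteration of the lemma, note the following consequence of (ii). If $f\in\cB_{a'',\theta}$ and $\|f\|_\theta\leq M-1$, then $\|f\|_{a',\theta}\leq M$ for some $a'>0$ depending only on $a''$ and $\|f\|_{a'',\theta}$. Each application of the lemma then doubles $a'$ until it reaches $a$.

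\subsection{Proof of Lemma~\ref{LemFixed}}

\begin{proof}
We divide the proof into parts (A)--(E).

\step{(A) A compact invariant set.} Define $\cK:=\{f\in\cL:\|f\|\leq M\}$, which is compact in $L_\theta$ by Montel's theorem and Fatou's lemma. For $f\in\cL$, the mean of $R^kf$ lies in $[-d,d]$ by~(\ref{PsiBounds}). Thus~(\ref{Choicek}) and Lemma~\ref{LemWiden} give $\cS\cK\subset\cK$. They also give the following statement.
\begin{itemize}
\item[($\star$)] Any subset of $\cL$ that is bounded in some $\cB_{a',\theta'}$ is mapped into $\cK$ by a power of $\cS$.
\end{itemize}
Here a small $\theta'$ causes no difficulty, since by (iv) each application of $\cS$ quadruples it until it reaches $\theta$. In particular, $\cK$ is not empty.

The set $\cS\cK$ is compact in $L_\theta$ and bounded in $\cB_{4a,2\theta}$, so it is compact in $\cB$. Therefore
$$\Omega\,:=\,\bigcap_{n\geq1}\cS^n\cK$$
is a nonempty compact subset of $\cB$ with $\cS\Omega=\Omega$, and any neighborhood of $\Omega$ contains $\cS^n\cK$ for all large $n$.

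By Proposition~\ref{PropPhi}, (\ref{Choicek}), and (iv), the map $\cS$ is continuously differentiable, \textit{with values in} $\cB_{4a,2\theta}$, on a neighborhood of $\cK$ in the real affine space of Lemma~\ref{LemFixed}(II). Its derivative acts on the space $\mathcal T$ of functions $\varphi\in\cB$ that are real on $\R$ and have integral zero.

\step{(B) Total positivity of the derivative.} For $\varphi\in\mathcal T$, put $\psi(x):=\int_{-\infty}^x\varphi$, so that $|\psi(x)|\leq\|\varphi\|e^{-\theta|x|}$. The distribution function of $Rf$ is $G_f^b$. Its derivative in the direction $\varphi$ is obtained by applying to $\psi$ the kernel
\begin{equation}\label{Kernel}
bs\,G_f(y)^{b-1}f^{*(s-1)}(y-x)\,.
\end{equation}
Suppose that $f$ is log-concave and analytic in a strip. Then so is $f^{*(s-1)}$, which is consequently positive on $\R$. Its logarithm is strictly concave, since it would otherwise be affine on an interval and hence on $\R$. It follows that the kernel~(\ref{Kernel}) has a strictly positive $2\times2$ determinant at any points $y_1<y_2$ and $x_1<x_2$.

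Now let $f\in\Omega$, let $m$ and $\sigma$ be the mean and standard deviation of $R^kf$, and write $\widehat f:=\cS f$. Compose the kernels~(\ref{Kernel}) at $f,Rf,\ldots,R^{k-1}f$, and substitute $\sigma y+m$ for the output variable. Call the resulting kernel $K_f(y,x)$ and the corresponding operator $A_f$. By the Cauchy--Binet formula, $K_f$ also has strictly positive $2\times2$ determinants.

Translating $f$ by $t$ translates $R^kf$ by $s^kt$, and dilating $f$ dilates $R^kf$ by the same factor. Differentiating these two symmetries yields
\begin{equation}\label{Symmetries}
A_ff\,=\,\frac{s^k}{\sigma}\widehat f\,,\qquad A_f(xf)\,=\,\Big(y+\frac m\sigma\Big)\widehat f\,.
\end{equation}
Moreover, the primitive $\widehat\psi$ of $D\cS(f)\varphi$ differs from $A_f\psi$ by a linear combination of $\widehat f$ and $y\widehat f$, which accounts for the variation of $m$ and $\sigma$.

Let $\mathcal H$ be the real $L^2$ space on $\{x_1<x_2\}$ with weight $e^{\theta(|x_1|+|x_2|)}$, and write $(u\wedge v)(x_1,x_2):=u(x_1)v(x_2)-u(x_2)v(x_1)$. Let $B_f$ be the operator on $\mathcal H$ with the strictly positive kernel $\sigma s^{-k}\det[K_f(y_i,x_j)]$, so that $B_f(u\wedge v)=\sigma s^{-k}A_fu\wedge A_fv$. The function
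$$h_f\,:=\,f\wedge xf\,=\,(x_2-x_1)f(x_1)f(x_2)$$
is strictly positive, and~(\ref{Symmetries}) gives
\begin{equation}\label{Wedge}
B_fh_f\,=\,h_{\widehat f}\,,\qquad\widehat f\wedge\widehat\psi-B_f(f\wedge\psi)\,\in\,\R\,h_{\widehat f}\,.
\end{equation}

By~(\ref{Tails}), we have $K_f(y,x)\leq Ce^{-c_1|\sigma y-x|}$. Since $\sigma\geq4$, we also have $|y|\leq\frac14(|\sigma y-x|+|x|)$. As $\theta\leq c_1$, these imply
$$K_f(y,x)\,e^{\theta(|y|-|x|)/2}\,\leq\,Ce^{-\theta(|x|+|y|)/8}\,.$$
Hence $B_f$ is a Hilbert--Schmidt operator. By (ii) and dominated convergence, $B_f$ and $h_f$ depend continuously in norm on $f\in\Omega$.

\step{(C) Bounded backward solutions.} The following claim is a form of the Perron--Frobenius theorem for products of positive operators; compare~\cite{Ruelle}. Let $(\bar f_j)_{j\leq0}$ be a sequence in $\Omega$ with $\cS\bar f_j=\bar f_{j+1}$, and abbreviate $B_j:=B_{\bar f_j}$ and $h_j:=h_{\bar f_j}$.
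\begin{quote}
\textit{If $(u_j)_{j\leq0}$ is bounded in $\mathcal H$ and $u_{j+1}-B_ju_j\in\R h_{j+1}$ for all $j<0$, then $u_0\in\R h_0$.}
\end{quote}

To prove this, define positive functions by $\gamma_0:=h_0/\langle h_0,h_0\rangle$ and $\gamma_j:=B_j^*\gamma_{j+1}$. Then $\langle\gamma_j,h_j\rangle=1$ for all $j$. We first show that $(\gamma_j)$ is bounded. If not, there is a subsequence along which $t_j:=\|\gamma_j\|_{\mathcal H}\to\infty$ and $\|\gamma_{j+1}\|_{\mathcal H}\leq t_j$. Passing to a further subsequence, $B_j\to B$ and $h_{j+1}\to h$ in norm, with $h$ strictly positive, and $\gamma_{j+1}/t_j$ converges weakly to some $\gamma\geq0$. Since $\langle\gamma,h\rangle=0$, we have $\gamma=0$. As $B$ is compact, $\gamma_j/t_j\to B^*\gamma=0$ in norm, which is absurd.

We may therefore replace $u_j$ by the bounded sequence $u_j-\langle\gamma_j,u_j\rangle h_j$. After this replacement, $\langle\gamma_j,u_j\rangle=0$ and $u_{j+1}=B_ju_j$, and we must show that $u_0=0$. The bounded numbers $\delta_j:=\langle\gamma_j,|u_j|\rangle$ satisfy
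$$\delta_j-\delta_{j+1}\,=\,\big\langle\gamma_{j+1},\,B_j|u_j|-|B_ju_j|\big\rangle\,\geq\,0\,,$$
so they increase to a finite limit $\delta_{-\infty}$ as $j\downarrow-\infty$. The sequence $u_j=B_{j-1}u_{j-1}$ is precompact. Take a subsequence along which $u_j\to u$, $B_j\to B$, and $h_{j+1}\to h$ in norm, and $\gamma_{j+1}\to\gamma$ weakly. Then $\gamma\geq0$ is nonzero because $\langle\gamma,h\rangle=1$, and $\langle\gamma,B|u|-|Bu|\rangle=0$. The kernel of $B$ is strictly positive, so $u$ has a constant sign. Consequently,
$$\delta_{-\infty}\,=\,\langle B^*\gamma,|u|\rangle\,=\,|\langle B^*\gamma,u\rangle|\,=\,\lim|\langle\gamma_j,u_j\rangle|\,=\,0\,.$$
Thus $\delta_0=0$, and so $u_0=0$.

\step{(D) Uniform contraction.} We claim that for some $n$,
\begin{equation}\label{Contract}
\sup_{f\in\Omega}\|D\cS^n(f)\|\,\leq\,\tfrac14\,.
\end{equation}
Suppose not. Then for every $n$ there are an orbit $\bar f_0,\ldots,\bar f_n$ in $\Omega$ and vectors $\varphi_{j+1}=D\cS(\bar f_j)\varphi_j$ in $\mathcal T$ with $\|\varphi_n\|>\frac14\|\varphi_0\|$. Let $j_n$ maximize $\|\varphi_j\|$. If $(j_n)$ is unbounded, truncate the sequences at $j_n$. Otherwise, $\max_j\|\varphi_j\|\leq C\|\varphi_0\|\leq4C\|\varphi_n\|$. In both cases we obtain arbitrarily long sequences whose terms are bounded by a fixed multiple of the last term.

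Normalize the last term to have norm one and give it the index $0$. Since $D\cS$ takes values in $\cB_{4a,2\theta}$, a diagonal argument yields an orbit $(\bar f_j)_{j\leq0}$ in $\Omega$ and a bounded sequence $(\varphi_j)_{j\leq0}$ with $\varphi_{j+1}=D\cS(\bar f_j)\varphi_j$ and $\|\varphi_0\|=1$.

Let $\psi_j$ be the primitive of $\varphi_j$. By~(\ref{Wedge}), part (C) applies to $u_j:=\bar f_j\wedge\psi_j$. Hence $\psi_0=(\kappa_1+\kappa_2x)\bar f_0$ for some $\kappa_1,\kappa_2\in\R$. Every function in the range of $\cS$ is standardized, so $\int x\varphi_0=\int x^2\varphi_0=0$. Equivalently, $\int\psi_0=\int x\psi_0=0$. This forces $\kappa_1=\kappa_2=0$, contradicting $\|\varphi_0\|=1$.

\step{(E) The set $\Omega$ is a single point.} By~(\ref{Contract}) and continuity, there is an $r>0$ such that $\cS^n$ at least halves the distance between any two points of $\Omega$ that are closer than $r$. Cover $\Omega$ by $J$ subsets of diameter less than $r$. Their images under $\cS^{jn}$ again cover $\Omega$, and have diameter at most $2^{-j}r$. Hence $\Omega$ has at most $J$ points, and $\cS$ permutes them.

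Let $Y$ and $Y'$ be independent, with distinct densities in $\Omega$. The densities of $\sqrt t\,Y+\sqrt{1-t}\,Y'$, for $t\in[0,1]$, form a continuous path in $\cL$. The path is bounded in $\cB_{a/2,\theta}$, because one of the two coefficients is always at least $1/\sqrt2$. By ($\star$), its image under a high power of $\cS$ lies in an arbitrarily small neighborhood of the finite set $\Omega$. This image is connected and contains two distinct points of $\Omega$, which is impossible. Thus $\Omega=\{f_*\}$.

Statements (II) and (III) now follow from~(\ref{Contract}) and ($\star$). The standardization of $Rf_*$ belongs to $\cL$ and to some $\cB_{a',\theta'}$, and it is fixed by $\cS$ because $R$ commutes with $R^k$. By (III), it equals $f_*$. With $\alpha:=\sigma(Rf_*)$ we get $\sigma(R^kf_*)=\alpha^k$, and~(\ref{Choicek}) completes the proof of (I).
\end{proof}

\subsection{Proof of Lemma~\ref{LemEntry}}

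\begin{proof}
Let $\widetilde f_n\in\cL$ be the standardized density of $X_n+\mathbf g$, and let $\widetilde\sigma_n:=(\sigma_n^2+\pi^2/6)^{1/2}$ be its standard deviation before standardizing. Fix $1\leq i\leq k$. By~(\ref{PsiBounds}) with $i$ in place of $k$, we can couple $X_{n+i}$ with the maximal path sum on $D_i$ for independent edge weights distributed as $X_n+\mathbf g$, so that the difference is bounded in $L^2$ uniformly in $n$. Therefore
\begin{equation}\label{Coupling}
\sigma_{n+i}\,=\,\widetilde\sigma_n\,\sigma\big(R^i\widetilde f_n\big)+O(1)\,.
\end{equation}
In particular, $\sigma_{n+k}\geq4\sigma_n-C$ and $\sigma_{n+i}\geq c\sigma_n-C$. The sequence $(\sigma_n)$ is unbounded by Lemma~\ref{LemUnbounded}, so it tends to infinity. By~(\ref{Choicek}), it follows that $\sigma_{n+k}/\sigma_n\in[3,s^k/5]$ for all large $n$.

Since $\sigma_n\to\infty$, the sequences $(f_n)$ and $(\widetilde f_n)$ have the same weak limits along subsequences. Jensen's inequality, applied conditionally on $X_n$, shows that $(f_n)$ is eventually bounded in $L_{c_0/2}$. By (O), the $L_\theta$-distance from $f_n$ to $\cL$ tends to zero.

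Now $f_{n+k}$ is the standardization of $\Phi_{T,\rho_\beta}(f_n)$ with $T=1/\sigma_n\to0$. By~(\ref{Initial}), each $f_n$ with $n$ large lies in some $\cB_{a'',\theta}$. We can thus iterate Lemma~\ref{LemWiden} along each residue class modulo $k$, and we conclude that $\|f_n\|\leq M$ and $\|f_n\|_{5a,3\theta}\leq M'$ for all large $n$. Hence $(f_n)$ is eventually precompact in $\cB$, and its limit points lie in $\cK$.

By~(\ref{PhiDiff}) and (iv), $\|f_{n+k}-\cS f_n\|\to0$. Every limit point is therefore the image under $\cS$ of another limit point, and so it belongs to $\Omega=\{f_*\}$. Finally, (\ref{Coupling}) with $i=1$ gives $\sigma_{n+1}/\sigma_n\to\alpha$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemTrap}}

\begin{proof}
Let $A:=D\cR_0(f_*)$, acting on the complex space $\mathcal X:=\{\varphi\in\cB:\int\varphi=\int x\varphi=0\}$. For real $\sigma$ near $1$, the dilates $f_*^{0,\sigma}$ form a differentiable curve of fixed points of $\cR_0$. Hence the tangent vector $\mathbf e:=(xf_*)'\neq0$ satisfies $A\mathbf e=\mathbf e$.

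For real $f$, the function $\cS f$ is a dilate of $\cR_0f$. Thus $A\varphi-D\cS(f_*)\varphi\in\R\mathbf e$ for real $\varphi\in\mathcal X$. By Lemma~\ref{LemFixed}(II), the operator induced by $A$ on $\mathcal X/\C\mathbf e$ has spectral radius less than one. We can therefore write $\mathcal X=\C\mathbf e\oplus\mathcal X'$ with $\mathcal X'$ closed and invariant, and choose an equivalent norm in which $A$ is a strict contraction on $\mathcal X'$.

Write points of $\mathcal A$ as $f_*+t\mathbf e+u$ with $t\in\C$ and $u\in\mathcal X'$. By the implicit function theorem, the $\mathcal X'$-component of the equation $\cR_0f=f$ has a unique small solution $u=h(t)$, which is holomorphic with $h(0)=h'(0)=0$. Along this solution, the $\mathbf e$-component of $\cR_0f-f$ is a holomorphic function of $t$. The real dilates of $f_*$ give zeros of this function that accumulate at $t=0$, so it vanishes identically. Thus $f_*+t\mathbf e+h(t)$ is a fixed point of $\cR_0$ for \textit{every} small complex $t$.

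Use the coordinates $(t,v)$ with $v:=u-h(t)$. Expanding $\cR_0$ about the fixed point $(t,0)$ shows that it maps $(t,v)$ to $(t,Av)+o(\|v\|)$ as $(t,v)\to0$. Let $(t_j,v_j)$ be the coordinates of $g_j$, and put $\epsilon_j:=\|g_{j+1}-\cR_0g_j\|$. There is a $\varrho<1$ such that, as long as $g_j$ remains in a small ball about $f_*$,
$$\|v_{j+1}\|\,\leq\,\varrho\|v_j\|+C\epsilon_j\,,\qquad|t_{j+1}-t_j|\,\leq\,C\big(\|v_j\|+\epsilon_j\big)\,.$$
Summing gives $\sum_j\|v_j\|+\sum_j|t_{j+1}-t_j|\leq C\epsilon$ up to and including the first exit from $\mathcal N$. If $\epsilon$ is small, there is no exit. The same bound shows that an infinite sequence converges.
\end{proof}

\section{Proof of Theorem~\ref{ThmZeros}}\label{SecZeros}

The idea is that the log partition function fluctuates on the scale $N^\chi$, where $N:=s^n$, while its derivative in $\beta$ fluctuates on the much larger scale $N^{1/2}$. These two facts are incompatible with a large zero-free disc. The comparison of the two scales is the basis of the chaos argument in~\cite{FH}.

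\begin{proof}
Put $r:=N^{-\zeta}$, and fix $\epsilon>0$ with $\zeta+\chi+3\epsilon<\frac12$. Let $\mathbf m_n$ be the holomorphic extension of $\E[X_n(\cdot)]$ from Theorem~\ref{ThmMain}, so that $|\mathbf m_n|\leq CN$ on $U$. Define $Y_n:=Z_n'(\beta)/Z_n(\beta)$. We call a sequence of events \textit{negligible} if their probabilities are summable in $n$.

\step{(A) A consequence of a zero-free disc.} By (A1), the variance bound in Proposition~\ref{PropFixed}, and Markov's inequality, outside a negligible event we have
\begin{equation}\label{Good}
\max_v|\omega_v|\,\leq\,N\qquad\text{and}\qquad\frac1r\int_{\beta-r/4}^{\beta+r/4}\big(X_n(x)-\mathbf m_n(x)\big)^2dx\,\leq\,N^{2\chi+2\epsilon}\,.
\end{equation}
Suppose in addition that $Z_n$ has no zero in $\{|z-\beta|<r\}$. Then $\phi:=\log Z_n-\mathbf m_n$ is holomorphic there, with $\re\phi\leq CN^2$ and $|\phi(\beta)|\leq CN^2$. The Borel--Carath\'eodory inequality gives $|\phi|\leq CN^2$ for $|z-\beta|\leq r/2$. Hence $\phi$ is within $1$ of its Taylor polynomial $Q$ of degree $J=O(n)$ on $\{|z-\beta|\leq r/4\}$.

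For polynomials of degree $J\geq1$ on $[-1,1]$, the supremum norm is at most $CJ$ times the $L^2$ norm, and the derivative at $0$ is at most $J$ times the supremum norm. Rescaling and using~(\ref{Good}), we obtain for large $n$
\begin{equation}\label{Close}
|Y_n-\mathbf m_n'(\beta)|\,=\,|Q'(\beta)|\,\leq\,Cn^2r^{-1}N^{\chi+\epsilon}\,\leq\,N^{1/2-\epsilon}\,.
\end{equation}
By the Borel--Cantelli lemma, it remains to show that the event~(\ref{Close}) is negligible.

\step{(B) Many blocks carry a large Gibbs probability.} We begin with a union bound. Given $\epsilon'>0$, choose $t$ with $2be^{-t\epsilon'}\leq e^{-1}$. If $(\eta_e)_{e\in E_j}$ are i.i.d.\ with $\E[e^{t\eta_e}]\leq2$, then
\begin{equation}\label{Union}
\mathbb P\Big(\max_{p\in\Gamma_j}\sum_{e\in p}\eta_e\geq\epsilon's^j\Big)\,\leq\,e^{-s^j}\,.
\end{equation}

For an $m$-block with branch sums $S_1,\ldots,S_b$ as in~(\ref{Recursion}), define the branch probabilities $\pi_i:=e^{S_i}/\sum_le^{S_l}$, and put $\eta:=-\log\max_i\pi_i\in[0,\log b]$. By Lemma~\ref{LemEntry}, the centered variables $S_i/\sigma_{m-1}$ converge in law to independent variables with a density, while $\sigma_{m-1}\to\infty$. Thus $\eta\to0$ in probability as $m\uparrow\infty$. We may therefore apply~(\ref{Union}), with $\epsilon':=\frac18\epsilon\log s$, to the $m$-blocks for each $m$ between some constant $m_0$ and $n-\sqrt n$. The union of the exceptional events is negligible.

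For a $1$-block $e\in E_{n-1}$, let $X_e$ be its log partition function, and let $\mu(e)$ be the Gibbs probability that the polymer passes through it. Starting from $D_n$, choose the most likely branch in each successive block. This determines a path through $s^{n-1}$ of the $1$-blocks. For $e$ on this path, $-\log\mu(e)$ is the sum of $\eta$ over the $m$-blocks containing $e$, for $2\leq m\leq n$. Outside the negligible event above, its average along the path is at most
$$\epsilon'n+(m_0+\sqrt n+1)\log b\,\leq\,2\epsilon'n\,.$$
So at least half of the $1$-blocks on the path have $\mu(e)\geq e^{-4\epsilon'n}=N^{-\epsilon/2}$.

Finally, apply~(\ref{Union}) with threshold $\frac14$ to the indicators of $\{|X_e|>K\}$, for a large constant $K$. We conclude that, outside a negligible event,
\begin{equation}\label{Many}
\#\big\{e\in E_{n-1}\,:\,\mu(e)\geq N^{-\epsilon/2},\ |X_e|\leq K\big\}\,\geq\,\tfrac14s^{n-1}\,.
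\end{equation}

\step{(C) Anticoncentration of the energy.} Let $\mathcal G$ be generated by the variables $X_e$ and, in the vertex model, by $(\omega_v)_{v\in V_{n-1}}$. The probabilities $\mu(e)$ and the event~(\ref{Many}) are $\mathcal G$-measurable. By the chain rule, $Y_n$ is the sum of a $\mathcal G$-measurable term and
$$\sum_{e\in E_{n-1}}\mu(e)Y_e\,,\qquad Y_e\,:=\,\partial_\beta X_e\,=\,\frac1\beta\Big(X_e+\log b+\sum_{1\leq i\leq b}\pi_{e,i}\log\pi_{e,i}\Big)\,,$$
where $(\pi_{e,i})_i$ are the branch probabilities of the block $e$. The $Y_e$ are conditionally independent given $\mathcal G$.

The branch sums of a $1$-block have a positive continuous joint density. The same is then true of $(X_e,\pi_e)$ on the product of $\R$ with the open simplex. Since $\sum_i\pi_i\log\pi_i$ is not constant, there is a $\delta_0>0$ such that, conditionally on $X_e=x$ with $|x|\leq K$, no interval of length $\delta_0$ contains $Y_e$ with probability greater than $1-\delta_0$.

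Write $\mathcal Q(Y;L)$ for the largest probability that $Y$ lies in an interval of length $L$. The Kolmogorov--Rogozin inequality~\cite{Petrov} states that, for independent variables $\xi_i$ and $0<l\leq L$,
$$\mathcal Q\Big(\sum_i\xi_i;L\Big)\,\leq\,\frac{CL}{l}\Big(\sum_i\big(1-\mathcal Q(\xi_i;l)\big)\Big)^{-1/2}\,.$$
Apply it conditionally on $\mathcal G$, with $l=\delta_0N^{-\epsilon/2}$ and $L=2N^{1/2-\epsilon}$. On the event~(\ref{Many}), the conditional probability of~(\ref{Close}) is at most $CN^{-\epsilon/2}$. This is summable in $n$, which proves the first assertion. The second follows by applying the first to a countable dense set of $\beta$.
\end{proof}

\end{document}
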